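\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Wilf-Equivalence Is Rare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for large $k$, no Wilf class contains more than a fraction $k^{-c\log k}$ of the patterns of length $k$. A bound of the same form holds for Wilf-equivalences, balanced or not, between random finite sets of patterns. The proof rests on an expansion of the avoidance numbers of a pattern over the short cycles of its incidence graph.
\end{abstract}

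\maketitle

Let $S_n$ be the set of permutations of $\{1,\dots,n\}$. An \emph{occurrence} of a pattern $\pi\in S_k$ in a permutation $\sigma$ is a set of $k$ entries of $\sigma$ in the same relative order as $\pi$. We write $\Av_n(\Pi)$ for the set of permutations in $S_n$ with no occurrence of any pattern in $\Pi$. Sets $\Pi$ and $\Pi'$ are \emph{Wilf-equivalent}, written $\Pi\sim\Pi'$, when $|\Av_n(\Pi)|=|\Av_n(\Pi')|$ for every $n$. This relation divides the single patterns of length $k$ into \emph{Wilf classes}.

Wilf asked for a description of these classes; see \cite{Vatter} for the history. Beyond the eight symmetries of the square, equivalences were found by Stankova \cite{Stankova}, by Stankova and West \cite{SW}, and by Backelin, West, and Xin \cite{BWX}. Burstein and Pantone \cite{BP} showed that equivalent finite sets need not even have the same size, as in their \emph{unbalanced} equivalence $1234\sim\{1324,3416725\}$. Such coincidences are believed to be exceptional. However, we know of no proof in the literature even that two random patterns of the same length are inequivalent with probability tending to $1$.

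Our tool is the \emph{incidence graph} $G_\pi$, familiar from work on pattern matching \cite{AR}. Its vertices are the entries of $\pi$. A \emph{horizontal} edge joins two entries in adjacent positions, and a \emph{vertical} edge joins two entries with consecutive values. Multiple edges are kept, so a double edge is a cycle of length $2$.

In Section \ref{sec:cycles}, we express $|\Av_{k+j}(\pi)|$ through local contributions from $G_\pi$ and show that only the parts containing cycles distinguish one pattern from another. In Section \ref{sec:bound}, we deduce that every Wilf class has at most $k!\,k^{-c\log k}$ members, and we extend this to sets of patterns. In Section \ref{sec:open}, we say what remains open. All logarithms of numbers are to base $2$.

\section{A Cycle Expansion for Avoidance Numbers} \label{sec:cycles}

Define the formal power series
\[
\Phi(t)=\sum_{a\ge1}(-1)^{a-1}a!\,t^{a-1}=1-2t+6t^2-24t^3+\cdots.
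\]

\begin{theorem} \label{thm:formula}
Let $\pi\in S_k$, and suppose that $G_\pi$ has no cycle of length at most $2J$. Then for $0\le j\le J$,
\[
|\Av_{k+j}(\pi)|=(k+j)!-\sum_{i=0}^{j}\binom{k+j}{k+i}^2(j-i)!\,[t^i]\Phi(t)^k .
\]
\end{theorem}

The closest earlier results concern $j=1$ and $j=2$. Pratt \cite{Pratt} observed that every $\pi\in S_k$ is contained in exactly $k^2+1$ permutations of length $k+1$. Ray and West \cite{RW} proved that it is contained in $(k^4+2k^3+k^2+4k+4)/2-e$ permutations of length $k+2$, for an integer $0\le e\le k-1$ that depends on $\pi$. The sum above reduces to these two expressions, with $e=0$. We will derive Theorem \ref{thm:formula} from an expansion that holds for every pattern and every $j$. It uses two classical devices: inclusion-exclusion over overlapping occurrences, as in the cluster method \cite{GJ}, and passing to a logarithm in order to retain only connected terms.

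For a permutation $\tau$, viewed as its set of entries, put
\[
\mu(\tau)=\sum_{A\subseteq\tau}(-1)^{|\tau\setminus A|}\,[\,A\text{ contains an occurrence of }\pi\,],
\]
where the bracket is $1$ if the statement in it holds and $0$ otherwise. Let
\[
c_m=\sum_{\tau\in S_m}\mu(\tau)\qquad\text{and}\qquad C_\pi(t)=\sum_{j\ge0}c_{k+j}t^j.
\]
By M\"obius inversion, the sum of $\mu(A)$ over all subsets $A$ of a permutation $\sigma$ is $1$ if $\sigma$ contains $\pi$ and $0$ if not. Each $\tau\in S_m$ has $\binom nm^2(n-m)!$ occurrences in $S_n$ altogether, so
\begin{equation} \label{eq:transform}
n!-|\Av_n(\pi)|=\sum_{m=k}^{n}\binom nm^2(n-m)!\,c_m .
\end{equation}
This system is unitriangular. Hence the numbers $|\Av_n(\pi)|$ with $n\le k+J$ carry the same information as $C_\pi(t)$ modulo $t^{J+1}$.

Fix $J\ge1$. Two distinct entries of $\pi$ are \emph{near} if their positions differ by at most $J$ and their values differ by at most $J$. The classes of the equivalence relation generated by nearness are the \emph{clumps}. An entry that forms a clump by itself is \emph{solitary}.

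Let $U$ be a union of clumps, and let $\|U\|$ be the number of clumps in it. A \emph{horizontal run} of $U$ is a maximal subset of $U$ occupying consecutive positions, ordered by position. \emph{Vertical runs} are defined in the same way using values. We call $U$ \emph{connected} if it cannot be split into two nonempty unions of clumps with no edge of $G_\pi$ between them. A nonempty connected $U$ is a \emph{core} if every solitary entry of $U$ is joined to the rest of $U$ by at least two edges.

\begin{theorem} \label{thm:expansion}
If $\pi$ has $s$ solitary entries, then
\[
\log C_\pi(t)\equiv s\log\Phi(t)+\sum_{\substack{U\text{ a core}\\ \|U\|\le J}}\varphi_U(t)\pmod{t^{J+1}},
\]
where $\log$ is the formal logarithm and the series $\varphi_U$ have the following properties.
\begin{enumerate}
\item The series $\varphi_U$ depends only on the clumps and the ordered runs of $U$.
\item It is divisible by $t^{\|U\|}$.
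\item If $U$ consists of $\ell\ge4$ solitary entries and induces a cycle whose edges are alternately horizontal and vertical, then $\varphi_U(t)=-t^\ell+O(t^{\ell+1})$.
\end{enumerate}
\end{theorem}

We first define a version of $C_\pi$ that sees only $U$.

\begin{definition} \label{def:config}
A \emph{configuration} on $U$ is a finite set $X$ with the following data. Each element is assigned a clump, a horizontal run, and a vertical run of $U$, and these three sets must have an entry in common. For each run, the elements assigned to it are linearly ordered.

A \emph{copy} in $X$ is an injection $U\to X$ that sends each entry to an element assigned to its own clump and its own two runs, and that preserves the order on every run.
\end{definition}

Define $\mu(X)$ as above, with images of copies in place of occurrences. We call $X$ \emph{covered} if each of its elements lies in a copy. If some element lies in no copy, then adding or removing it pairs off the terms of $\mu(X)$. So $\mu(X)=0$ unless $X$ is covered. Take one variable $t_K$ for each clump $K$, and set
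\[
D_U=\sum_X\mu(X)\prod_{K\subseteq U}t_K^{\,n_K(X)-|K|}.
\]
Here $X$ runs over the configurations on $U$ up to isomorphism, and $n_K(X)$ is the number of elements assigned to $K$.

\begin{lemma} \label{lem:color}
Let $V$ be the set of all entries of $\pi$. Setting every $t_K$ equal to $t$ in $D_V$ gives $C_\pi(t)$ modulo $t^{J+1}$.
\end{lemma}

\begin{proof}
The set $V$ has one run of each kind, so a configuration on $V$ is a permutation whose entries are labeled by clumps.

Let $\tau$ have length at most $k+J$. If the entry of $\tau$ in position $p$ plays the $i$th entry of $\pi$ in an occurrence, then $p-J\le i\le p$, and the same holds for values. So any two entries of $\pi$ that it can play are equal or near. Suppose that every entry of $\tau$ lies in an occurrence. Then exactly one labeling makes $\tau$ a covered configuration, namely the one that gives each entry the clump of the entries it plays. With this labeling, the copies are exactly the occurrences, so the two values of $\mu$ agree. All other permutations and labelings contribute zero.
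\end{proof}

\begin{lemma} \label{lem:rules}
Let $U$ be a union of clumps.
\begin{enumerate}
\item If $U'\subseteq U$ is a union of clumps, then setting $t_K=0$ in $D_U$ for all $K\not\subseteq U'$ gives $D_{U'}$. In particular, $D_U$ has constant term $1$.
\item If $U$ splits into unions of clumps $U_1$ and $U_2$ with no edge between them, then $D_U=D_{U_1}D_{U_2}$.
\item If $v\in U$ is solitary and at most one edge joins it to $U\setminus\{v\}$, then $D_U=\Phi(t_v)D_{U\setminus\{v\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), consider a covered $X$ with $n_K(X)=|K|$ for all $K\not\subseteq U'$. Every copy uses all the elements assigned to these clumps, and the horizontal orders determine which entry each of them plays. Call these elements \emph{pinned}. They cut the order on each run into gaps. Any other element plays some entry $v\in U'$, and so it lies in the two gaps that correspond to the runs of $U'$ through $v$. Deleting the pinned elements therefore leaves a covered configuration on $U'$ with the same copies. This is a bijection, since the pinned elements can be put back in exactly one way. It preserves $\mu$, because a subset that misses a pinned element contains no copy.

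For (2), every run lies within $U_1$ or within $U_2$. So a configuration on $U$ is a pair of configurations, a copy is a pair of copies, and $\mu$ is multiplicative.

For (3), first note that a configuration on $\{v\}$ with $a\ge1$ elements is one of $a!$ permutations, each with $\mu=(-1)^{a-1}$. Thus $D_{\{v\}}=\Phi(t_v)$, and (2) settles the case of no edge.

If there is one edge, we may assume by symmetry that it is horizontal and that $v$ is last in its horizontal run. The vertical run of $v$ is then $\{v\}$. Let $X$ have $a\ge1$ elements assigned to $v$. Let $x$ be the first of them in the horizontal order, and obtain $X'$ from $X$ by deleting the other $a-1$. Fix a set $A$ of elements not assigned to $v$. Among the $a$ elements assigned to $v$, those that complete a copy with $A$ form a final segment $E$. Summing over subsets $B$ of these $a$ elements, we get
\[
\sum_B(-1)^{a-|B|}\,[\,B\cap E\ne\emptyset\,]=(-1)^{a-1}\,[\,x\in E\,].
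\]
Hence $\mu(X)=(-1)^{a-1}\mu(X')$. If this is nonzero, then $X'$ is covered, so $x$ is last on its horizontal run in $X'$. The configurations $X$ that reduce to $X'$ are then obtained by appending $a-1$ elements to that run and ordering the $a$ elements vertically in any of $a!$ ways. So $D_U$ is $\Phi(t_v)$ times its own value at $t_v=0$, and (1) completes the proof.
\end{proof}

By part (3), a forest of solitary entries behaves as if it had no edges at all. The next lemma shows that a cycle does not.

\begin{lemma} \label{lem:cycle}
Let $U$ be as in Theorem \ref{thm:expansion}(3). The coefficient of $\prod_{v\in U}t_v$ in $D_U$ is $(-2)^\ell-1$.
\end{lemma}

\begin{proof}
The runs of $U$ are the edges of the cycle, and we must count configurations with two elements for each entry. Consider a run in which $u$ precedes $v$. In a covered configuration, its four elements are ordered as $uuvv$ or as $uvuv$. In the second case we call the edge \emph{interlaced}, and we say that the second $u$ and the first $v$ \emph{conflict}. A copy is a choice of one element for each entry with no two in conflict. The configuration is determined by its set of interlaced edges and by one further choice at each entry, namely whether its two elements come in the same order on both runs.

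Call an element \emph{free} if it is in no conflict. Suppose that some entry has one free element $f$ and one element $e$ that is not free. The subsets containing $f$ cancel in pairs upon adding or removing $e$, so $\mu(X)=-\mu(X\setminus\{f\})$. Every copy in $X\setminus\{f\}$ uses $e$, so an element in conflict with $e$ lies in no copy. Therefore $\mu(X)=0$.

It follows that if $\mu(X)\ne0$ and one edge at an entry is interlaced, then so is the other, and the two conflicts involve different elements of that entry. This leaves two cases. If no edge is interlaced, there are $2^\ell$ configurations, each with $\mu=(-1)^\ell$. If every edge is interlaced, then the choice at each entry is forced, and there is one configuration. Its $2\ell$ elements form a cycle in which conflicts alternate with pairs belonging to one entry. So it has exactly two copies, with complementary images $P$ and $Q$, and
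\[
\mu(X)=\sum_{A\subseteq X}(-1)^{|X\setminus A|}\bigl([P\subseteq A]+[Q\subseteq A]-[A=X]\bigr)=-1. \qedhere
\]
\end{proof}

We can now prove both theorems. Let $\varphi_U$ be the sum of those terms of $\log D_U$ that involve every variable $t_K$ with $K\subseteq U$. By Lemma \ref{lem:rules}(1),
\[
\log D_U=\sum_{\emptyset\ne U'\subseteq U}\varphi_{U'},
\]
the sum being over unions of clumps. For a solitary entry $v$ we have $\varphi_{\{v\}}=\log\Phi(t_v)$. Let $U$ be any other nonempty union of clumps that is not a core. Parts (2) and (3) of Lemma \ref{lem:rules} write $D_U$ as a product of two series, each of which omits a variable. Hence $\varphi_U=0$.

Now take $U=V$, set every $t_K=t$, and apply Lemma \ref{lem:color}. This gives the expansion in Theorem \ref{thm:expansion}, and properties (1) and (2) hold by construction. If $U$ is a cycle as in (3), then no proper subset of $U$ is a core, so $D_U=\exp(\varphi_U)\prod_{v\in U}\Phi(t_v)$. By Lemma \ref{lem:cycle}, the coefficient of $\prod_v t_v$ in $\varphi_U$ is $-1$. This proves Theorem \ref{thm:expansion}.

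Finally, two near entries are joined by a horizontal path and by a vertical path, each of length at most $J$. The union of these paths contains a cycle of length at most $2J$. Under the hypothesis of Theorem \ref{thm:formula}, all entries are therefore solitary, and no core has $J$ or fewer entries. Thus $C_\pi\equiv\Phi^k$ modulo $t^{J+1}$, and Theorem \ref{thm:formula} follows from \eqref{eq:transform}.

\section{A Bound on Every Wilf Class} \label{sec:bound}

\begin{theorem} \label{thm:main}
There is an absolute constant $J_0$ with the following property. Let $J_0\le J\le(\log k)/100$, and let $a_0,\dots,a_J$ be any integers. Then at most $2^{-J^2/60}\,k!$ patterns $\pi\in S_k$ satisfy
\[
|\Av_{k+j}(\pi)|=a_j\qquad\text{for all }0\le j\le J.
\]
In particular, there is a constant $c>0$ such that, for all large $k$, every Wilf class in $S_k$ has at most $k!\,k^{-c\log k}$ members.
\end{theorem}

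So two random patterns of length $k$ are Wilf-equivalent with probability at most $k^{-c\log k}$, and they are usually told apart at length $k+O(1)$. The plan is to find many adjacent transpositions, each of which changes the length of a single short cycle of $G_\pi$. By Theorem \ref{thm:expansion}, a cycle of length $2r$ leaves the coefficients of $\log C_\pi$ below $t^{2r}$ unchanged. Each value of $r$ thus supplies a fresh set of coin flips.

Throughout this section, $\pi$ is uniform in $S_k$, $J$ is sufficiently large, and $k\ge2^{100J}$. We name the entries of $\pi$ by their values. The two entries in positions $2i-1$ and $2i$ form a \emph{couple}, and the \emph{state} of the couple is the order in which they appear. Let $H$ be the multigraph obtained from $G_\pi$ by contracting the horizontal edge inside each couple. Loops are kept and count as cycles. If $k$ is odd, the last entry is a vertex of $H$ by itself. Once we know which two values make up each couple, $H$ is determined, and the states are independent fair bits.

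\begin{definition} \label{def:circuit}
Let $2\le r\le J/2$. A \emph{circuit of order $r$} is a cycle of $H$ through $2r$ distinct couples whose edges are alternately horizontal and vertical. It is \emph{isolated} if it is the only cycle in the subgraph of $H$ induced by the vertices within distance $2J$ of it. The \emph{switch} of an isolated circuit is its leftmost couple.
\end{definition}

Distinct isolated circuits are disjoint. In each couple of a circuit, one entry is the endpoint of a vertical edge of the circuit. We call the couple \emph{aligned} if this entry is also the endpoint of the horizontal edge of the circuit at that couple. Exactly one of its two states is aligned. A circuit $Z$ of order $r$ lifts to a cycle $U(Z)$ of $G_\pi$, which uses one entry of each aligned couple and both entries of each other couple. If all its couples are aligned, we call $Z$ \emph{tight}. In that case $U(Z)$ is an alternating cycle of length $2r$. Otherwise it has more than $2r$ entries.

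\begin{lemma} \label{lem:switch}
Fix the values in every couple, and fix the states of all couples other than the switches. Then
\[
\log C_\pi(t)\equiv P(t)+\sum_Z\psi_Z(t)\pmod{t^{J+1}},
\]
where $Z$ runs over the isolated circuits, $P$ does not depend on the switches, and $\psi_Z$ depends only on the state of the switch of $Z$. If $Z$ has order $r$, then
\[
\psi_Z(t)=-[\,Z\text{ is tight}\,]\,t^{2r}+O(t^{2r+1}).
\]
\end{lemma}

\begin{proof}
Let $Z$ be isolated. Let $N$ be the subgraph of $G_\pi$ induced by the entries of those vertices of $H$ that are within distance $2J$ of $Z$. Undoing the contractions does not change the number of independent cycles. So $U(Z)$ is the only cycle of $N$, whatever the states are.

We claim that every entry $v$ within distance $J$ of the switch of $Z$ in $G_\pi$ is solitary. Suppose that $v$ is near $w$. The horizontal path and the vertical path from $v$ to $w$ lie in $N$ and share no edge. Together they form a closed trail, which must be $U(Z)$. Then the vertical edges of $U(Z)$ form a path. This is impossible, because there are $r\ge2$ of them and they are pairwise disjoint.

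In particular, the entries of the switches are solitary in every state. No other entry moves when a switch changes state. So the clumps do not depend on the switches, and neither do the cores that contain no entry of a switch, or their runs. Let $P$ consist of the terms of Theorem \ref{thm:expansion} for these cores, together with $s\log\Phi$.

Now let $U$ be a core with $\|U\|\le J$ that contains an entry of the switch of $Z$. Since $U$ is connected, the claim shows that it consists of solitary entries and lies in $N$. It induces a graph of minimum degree at least $2$, so $U=U(Z)$. We may therefore take $\psi_Z=\varphi_{U(Z)}$ if $U(Z)$ has at most $J$ entries, and $\psi_Z=0$ otherwise. The remaining assertions follow from the three properties in Theorem \ref{thm:expansion}.
\end{proof}

It remains to show that there are many isolated circuits. We begin by bounding the number of dense spots in $G_\pi$.

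\begin{lemma} \label{lem:sparse}
Let $v\le k/2$ and $e\ge1$. The expected number of sets of $v$ entries that span at least $v+e$ edges of $G_\pi$ is at most $16^v(v/k)^e$.
\end{lemma}

\begin{proof}
A set of $v$ entries with $a$ horizontal runs and $b$ vertical runs spans $2v-a-b$ edges, so we need $a+b\le v-e$. Its set of positions is determined by a composition of $v$ into $a$ parts and by the $a$ starting points of the runs. The same holds for its set of values. There are at most $4^v$ pairs of compositions, and $\binom ka\binom kb\le\binom{2k}{v-e}$. A given set of positions holds a given set of values with probability $1/\binom kv\le v!\,(2/k)^v$. So the expectation is at most
\[
4^v\,\frac{(2k)^{v-e}}{(v-e)!}\,v!\left(\frac2k\right)^v\le16^v\left(\frac vk\right)^e. \qedhere
\]
\end{proof}

We also need the following form of Talagrand's inequality for permutations.

\begin{prop}[McDiarmid \cite{McD}] \label{prop:mcd}
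There is an absolute constant $\kappa$ with the following property. Let $h$ be a nonnegative integer-valued function on $S_k$ that changes by at most $2$ when two entries are exchanged. Suppose that whenever $h(\pi)=s$, there is a set of at most $\rho s$ positions such that $h\ge s$ for every permutation agreeing with $\pi$ on them. If $m$ is a median of $h$ for uniform $\pi$, then for all $u>0$,
\[
\PP(|h-m|\ge u)\le4\exp\left(-\frac{u^2}{\kappa\rho(m+u)}\right).
\]
\end{prop}

\begin{lemma} \label{lem:many}
With probability at least $1-J\,2^{-J^2}$, there are at least $2^{r/2}$ isolated tight circuits of order $r$ for every integer $r$ with $J/4\le r\le J/2$.
\end{lemma}

\begin{proof}
Fix $r$ in this range. Let $Y$ be the number of tight circuits of order $r$, and let $h$ be the largest size of a family of them in which no two share a couple.

To specify a possible tight circuit, choose in order $r$ pairs of positions $\{2i,2i+1\}$ that meet $2r$ distinct couples, and $r$ disjoint pairs of consecutive values. Orient each of these $2r$ pairs. Then require, cyclically, that the $j$th pair of values occupy the second position of the $j$th pair of positions and the first position of the next. Each circuit arises from $2r$ such lists, so
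\[
\EE Y\ge\frac{(k/2-3r)^r(k-3r)^r\,4^r}{2r\,k^{2r}}\ge\frac{2^r}{4r}.
\]

If two distinct circuits share a couple, then their union in $H$ has more edges than vertices. The entries of their couples therefore form a set of some size $v\le4J$ that spans at least $v+1$ edges. Such a set spans at most $8J$ edges, so it arises from at most $2^{16J}$ pairs of circuits. By Lemma \ref{lem:sparse}, the expected number of such pairs is at most $16J^2\,2^{32J}/k<1$. Deleting one circuit from each pair shows that $\EE h\ge2^r/(4r)-1$.

Exchanging two entries destroys at most two circuits of a disjoint family, and a tight circuit is certified by $2r$ positions. So Proposition \ref{prop:mcd} applies with $\rho=2r$. Integrating the upper tail over $u\ge m$ gives $\EE h\le2m+16\kappa r$, and hence $m\ge2^r/(10r)$. Taking $u=m/2$, we obtain
\[
\PP\left(h\le\frac{2^r}{20r}\right)\le4\exp\left(-\frac{2^r}{120\kappa r^2}\right)\le2^{-J^2}.
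\]

Next we show that few of these circuits fail to be isolated. Let $Z$ be a circuit that is not isolated. Join the vertices within distance $2J$ of $Z$ to $Z$ by a forest of shortest paths. These vertices span some further edge. That edge, the paths from its ends to $Z$, and $Z$ itself form a connected subgraph of $H$ with at most $5J$ vertices and with more edges than vertices.

Suppose that there are $2J$ disjoint circuits that are not isolated, and take the union of the corresponding subgraphs. In a component containing $u$ of the circuits, the number of edges exceeds the number of vertices by at least $\max(1,u-1)\ge u/2$. Passing to $G_\pi$, we find a set of some size $v\le20J^2$ that spans at least $v+J$ edges. By Lemma \ref{lem:sparse}, this has probability at most
\[
20J^2\cdot16^{20J^2}\left(\frac{20J^2}{k}\right)^J\le2^{-J^2}.
\]

We have listed at most $J$ exceptional events. If none occurs, then for each $r$ there are at least $2^r/(20r)-2J\ge2^{r/2}$ isolated tight circuits of order $r$.
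\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:transform}, the integers $a_0,\dots,a_J$ prescribe $\log C_\pi(t)$ modulo $t^{J+1}$. Condition on the data fixed in Lemma \ref{lem:switch}. Let $M_r$ be the number of isolated circuits of order $r$ in which every couple other than the switch is aligned. This number is determined by the conditioning, and it is at least the number of isolated tight circuits of order $r$. By Lemma \ref{lem:many}, outside an event of probability at most $J\,2^{-J^2}$ we have $M_r\ge2^{r/2}$ whenever $J/4\le r\le J/2$.

Reveal the states of the switches in increasing order of their circuits. By Lemma \ref{lem:switch}, the coefficient of $t^{2r}$ in $\log C_\pi$ equals a quantity determined by the switches of order less than $r$, minus the number of isolated tight circuits of order $r$. The latter number is binomial with parameters $M_r$ and $1/2$, independently of the earlier switches. So it takes any given value with probability at most $M_r^{-1/2}$. The probability that all the coefficients take their prescribed values is therefore at most
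\[
J\,2^{-J^2}+\prod_{J/4\le r\le J/2}2^{-r/4}=J\,2^{-J^2}+2^{-3J^2/128+O(J)}\le2^{-J^2/60}.
\]
For the last assertion, take $J=\lfloor(\log k)/100\rfloor$.
\end{proof}

\bigskip

The bound extends to sets of patterns, with no assumption that the two sets are balanced.

\begin{theorem} \label{thm:sets}
There is a constant $c'>0$ such that the following holds for all large $k$. Let $B$ be a set of at most $\sqrt{k!}$ patterns, each of length at least $k$, and let $\Pi$ be any set of patterns. Then $B\cup\{\pi\}\sim\Pi$ for at most $k!\,k^{-c'\log k}$ patterns $\pi\in S_k$.
\end{theorem}

\begin{proof}
Let $J=\lfloor(\log k)/100\rfloor$. Call $\pi$ \emph{exceptional} if some permutation of length $k+J$ contains both $\pi$ and a member of $B$. A member of $B$ is contained in at most $(2k)^{2J}$ permutations of that length, and each of these contains at most $(2k)^J$ patterns of length $k$. So at most $\sqrt{k!}\,(2k)^{3J}$ patterns are exceptional. For every other $\pi$ and every $n\le k+J$, we have
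\[
|\Av_n(B\cup\{\pi\})|=|\Av_n(B)|+|\Av_n(\pi)|-n!.
\]
The equivalence $B\cup\{\pi\}\sim\Pi$ thus prescribes $|\Av_n(\pi)|$ for all $n\le k+J$, and Theorem \ref{thm:main} applies.
\end{proof}

In particular, draw a fixed number of patterns independently and uniformly, with prescribed lengths of which the least is $k$. Conditioning on all but one pattern of length $k$, we see that the resulting set is Wilf-equivalent to any given set with probability at most $k^{-c'\log k}$.

\section{What Remains Open} \label{sec:open}

Our results fall short of a classification. They show that a typical pattern is equivalent to very few of the others, but not that it is equivalent only to its symmetries. The known equivalences all involve sum or skew decomposable patterns, which form a vanishing fraction of $S_k$. This suggests the following statement, which we regard as folklore.

\begin{conjecture} \label{conj:eighth}
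The number of Wilf classes in $S_k$ is $(1/8+o(1))\,k!$.
\end{conjecture}

Theorem \ref{thm:expansion} holds for every $J$, but we have used it only for $J=O(\log k)$. Longer cycles in a random incidence graph overlap heavily, so a transposition no longer affects them one at a time. Controlling those cycles might establish a weaker statement.

\begin{conjecture} \label{conj:stretched}
There is an $\varepsilon>0$ such that, for all large $k$, every Wilf class in $S_k$ has at most $k!\exp(-k^\varepsilon)$ members.
\end{conjecture}

Lastly, Theorem \ref{thm:sets} fixes $\Pi$ before $\pi$ is drawn. It does not decide whether a typical pattern has an unbalanced equivalence with some set chosen to suit it.

\end{document}
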